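# Exact para-particle and XY chain simulations with nearly linear gate count and polylogarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven para-particle oscillator with $N$ levels maps onto an $XY$ chain with site-dependent couplings. Existing exact circuits for general chains of this kind use order $N^2$ gates. Here we show that the propagator of every $XY$ chain, for arbitrary couplings, fields and time, is an exact product of $N\,\mathrm{polylog}\,N$ two-qubit gates in depth $\mathrm{polylog}\,N$. The circuit uses all-to-all connectivity, needs no ancillas and acts correctly on all input states. Its size and depth are optimal up to logarithmic factors. For para-fermions of order $p$, we also prove that an exact displacement can require $p/64$ gates even in a binary encoding. The construction extends to anisotropic chains and gives subquadratic circuits for fermions hopping on cubic lattices of any fixed dimension.

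## I. Introduction

Para-particles arise when the commutation relations of the harmonic oscillator are deformed by an order $p$ [1]. In the parity-deformed algebra [2], the ladder operators satisfy

$$
[\hat A,\hat A^\dagger]=\begin{cases}(p-2\hat{\mathcal N})\hat{\mathcal R}, & \text{para-fermions, } p \text{ even},\\ 1+(p-1)\hat{\mathcal R}, & \text{para-bosons},\end{cases}\tag{1}
$$

where $\hat{\mathcal N}$ is the number operator and $\hat{\mathcal R}=(-1)^{\hat{\mathcal N}}$. A drive generates the displacement $\hat D(\alpha)=e^{i\alpha(\hat A+\hat A^\dagger)}$.

Huerta Alderete *et al.* [3] mapped $N$ Fock states to an $XY$ chain of $N$ qubits and ran the case $N=3$ on trapped ions. For general $N$, their factorization of $\hat D(\alpha)$ is free of Trotter error and has $N(N-1)$ factors, each acting on up to $N$ qubits. Free-fermion methods reduce this to $O(N^2)$ two-qubit gates, with depth as low as $O(N)$. They include Givens rotations [4], Cartan decomposition [5] and algebraic compression [6]; see also Ref. [7]. Recent exact circuits for related chains also have quadratic size [8].

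The cheaper circuits known to us all have restrictions. The fermionic Fourier transform requires translation invariance [9]. Local lattice simulation is approximate, and its cost grows linearly with time [10]. Binary-encoded Hermite, Kravchuk and related transforms [11–14] reach polylogarithmic size, but they are approximate and describe one excitation on a chain with special couplings.

Here we obtain nearly linear size and polylogarithmic depth without these restrictions. We start from Cuppen's divide-and-conquer diagonalization [15], which expresses the eigenvectors through Cauchy matrices. Classically, these matrices can be applied quickly by multipole expansions [16] or by polynomial arithmetic [17]. The former are approximate, while the latter can produce exponentially large intermediate values, which obstruct a short unitary implementation. We apply polynomial arithmetic only to the tail of the multipole expansion, where Taylor decay outweighs that growth. This makes the expansion exact at bounded normalization. A second factorization then removes the ancillas.

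## II. Qubit mapping

We write $\hat A|n\rangle=\phi_n|n-1\rangle$ and fix the weights from Eq. (1) and $\phi_0=0$.

### A. Para-fermions

Here $\phi_n^2=n$ for even $n$ and $\phi_n^2=p+1-n$ for odd $n$, so there are $N=p+1$ levels. We will need the spectrum of the drive, which follows from the two-boson picture of Ref. [18].

Put $\nu=p/2$, and identify $|2k\rangle$ with the two-boson state $|k,\nu-k\rangle$ and $|2k+1\rangle$ with $|k,\nu-1-k\rangle$. The block of $\hat A+\hat A^\dagger$ from even to odd states becomes $\sqrt2(\hat a+\hat b)=2\hat d$, where $\hat d=(\hat a+\hat b)/\sqrt2$ is a boson annihilator. On states with $\nu$ bosons, $\hat d^\dagger\hat d$ has eigenvalues $0,\dots,\nu$. Therefore

$$
\mathrm{spec}(\hat A+\hat A^\dagger)=\{0\}\cup\{\pm2\sqrt k:1\le k\le p/2\}.\tag{2}
$$

### B. Para-bosons

Here $\phi_n^2=n$ for even $n$ and $\phi_n^2=n+p-1$ for odd $n$. As in Ref. [3], we keep the lowest $N$ levels. Exactness refers to this truncated oscillator.

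### C. The XY chain

Represent $|n\rangle$ by the state in which only qubit $n$ is excited. Both oscillators are then instances of

$$
\hat H=\sum_{m=0}^{N-2}\frac{J_m}{2}\left(\hat\sigma_x^m\hat\sigma_x^{m+1}+\hat\sigma_y^m\hat\sigma_y^{m+1}\right)+\sum_{m=0}^{N-1}\epsilon_m|1\rangle\langle1|_m .\tag{3}
$$

On one excitation, $\hat H$ acts as the tridiagonal matrix $h$ with diagonal $\epsilon_m$ and off-diagonal $J_m$. The displacement is $e^{-iht}$ with $J_m=\phi_{m+1}$, $\epsilon_m=0$ and $t=-\alpha$. From now on, $J_m$, $\epsilon_m$ and $t$ are arbitrary real numbers.

The Jordan–Wigner transformation gives $\hat H=\sum h_{jk}\hat c_j^\dagger\hat c_k$. For a unitary matrix $U$, let $\mathcal F(U)$ be the operator that fixes the vacuum and conjugates $\hat c_j^\dagger$ into $\sum_kU_{kj}\hat c_k^\dagger$. Then

$$
\mathcal F(UV)=\mathcal F(U)\mathcal F(V),\qquad \mathcal F(e^{-iht})=e^{-i\hat Ht}.\tag{4}
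$$

A factorization of $e^{-iht}$ thus serves all excitation numbers at once.

## III. Gate set and digitization

We allow arbitrary one- and two-qubit gates between any qubits, which is the connectivity of a trapped-ion register. In asymptotic bounds, $\log n$ means $1+\log_2 n$. Norms are Euclidean or spectral.

A *rotation* is a unitary on $\mathbb C^w$ that acts on at most two coordinates, called *modes*. A *network* is a product of rotations. Its *width* is $w$, its *size* is the number of rotations, and its *depth* is the number of layers of disjoint rotations. Any permutation has depth two, since it is a product of two involutions.

### A. Building blocks

A network $W$ *encodes* a matrix $A$ *at scale* $\lambda$ if $A$ is $\lambda$ times the submatrix of $W$ between designated input and output modes. Submatrices and transposes inherit encodings. The following rules are versions of standard block-encoding operations [19].

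**(a) Products.** Identify the outputs of one network with the inputs of another, keeping their other modes distinct. This encodes the product. The scales multiply and the costs add.

**(b) Diagonal matrices and vectors.** An $n\times n$ diagonal matrix is encoded, at any scale at least its norm, by one layer on $2n$ modes. With (a), this lets us raise any scale. A vector $b\in\mathbb C^n$ is encoded at scale $\|b\|$ by a binary tree of rotations.

**(c) Concatenation.** If $A_1,A_2$ have scales $\lambda_1,\lambda_2$, then $(A_1\ A_2)$ has scale $(\lambda_1^2+\lambda_2^2)^{1/2}$. Run both networks in parallel and merge each pair of outputs with the row vector $(\lambda_1,\lambda_2)$. Transposition gives the same rule for vertical stacking.

**(d) Sums.** Let $A$ be a sum of rectangular blocks with scales $\lambda_\mu$. Suppose the scales of the blocks meeting any one row or column sum to at most $\lambda$. Then $A$ has scale $\lambda$. To see this, distribute each input among its blocks with the vector $(\sqrt{\lambda_\mu})$, encoded at scale $\sqrt\lambda$. Run the blocks in parallel and collect the outputs in the same way. The extra width and size are linear in the total number of block rows and columns. The extra depth is logarithmic in the number of blocks per row or column.

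**(e) Toeplitz matrices.** A matrix $[\tau_{k-l}]$ with at most $n$ rows and columns has scale $\sum_r|\tau_r|$, summed over the diagonals that occur. Embed it in a circulant of power-of-two dimension and diagonalize that with the radix-two Fourier transform, which is a network. The width is $O(n)$, the size $O(n\log n)$ and the depth $O(\log n)$.

**(f) Amplification.** If a *unitary* $V$ has scale $\lambda$, then $O(\lambda)$ uses of its network and the inverse give a network exactly equal to $V\oplus G$. Here $G$ is some unitary on the remaining, *auxiliary*, modes.

The last rule is oblivious amplitude amplification [20]. Raise $\lambda$ to $1/\sin\theta$, with $\theta=\pi/(4k+2)$ and $k=O(\lambda)$. Permute the outputs onto the inputs, and let $\Pi$ project on those modes. For a unit vector $\psi=\Pi\psi$,

$$
\Pi W\psi=\sin\theta\,V\psi,\qquad W\Pi W^\dagger V\psi=\sin\theta\,W\psi .
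$$

Hence $(2W\Pi W^\dagger-1)(1-2\Pi)$ rotates the plane of $W\psi$ and $V\psi$ by $2\theta$, and $k$ repetitions take $W\psi$ to $V\psi$. A unitary with the unitary diagonal block $V$ has the form $V\oplus G$.

### B. An exact multipole expansion

*Let $m$ be a power of two, $b\in\mathbb C^m$ and $|v_j|\le1/16$. The $2m\times m$ matrix $\Phi=[b_jv_j^k]$, $0\le k<2m$, is encoded at scale $\sqrt2\|b\|$ with*

$$
\text{width }O(m\log m),\quad\text{size }O(m\log^2m),\quad\text{depth }O(\log^2m).\tag{5}
$$

For one column, rule (b) gives squared scale at most $\frac{257}{256}|b_j|^2$. Suppose we have encoded the first $2s$ rows for a group $S$ of $s$ columns. To obtain the next $2s$ rows, define

$$
q(z)=\prod_{j\in S}(1-v_jz)=\sum_rq_rz^r,\qquad \frac1{q(z)}=\sum_r\kappa_rz^r,
$$

with $q_r=0$ for $r<0$. For $j\in S$, the function $q(z)/(1-v_jz)$ is a polynomial of degree below $s$. Its $l$th coefficient is $\sum_iq_{l-i}v_j^i$. Dividing by $q$ and comparing coefficients gives

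$$
v_j^k=\sum_{l=0}^{s-1}\kappa_{k-l}\sum_{i=0}^{2s-1}q_{l-i}v_j^i,\qquad 2s\le k<4s.\tag{6}
$$

The new rows are thus obtained from the old ones by a product $E$ of two Toeplitz matrices. Only coefficients $\kappa_r$ with $r>s$ occur. Since

$$
|\kappa_r|\le\binom{r+s-1}{r}16^{-r}\le2^{s-1}8^{-r},
$$

we have $\sum_{r>s}|\kappa_r|\le4^{-s}$. Also $\sum_r|q_r|\le2^s$. By (a) and (e), $E$ has scale $2^{-s}$.

By (c), stacking the identity on $E$ extends the group to $4s$ rows and multiplies its squared scale by $1+4^{-s}$. We then concatenate two extended groups, which adds their squared scales and gives a group of $2s$ columns. The final squared scale is at most

$$
\frac{257}{256}\|b\|^2\prod_{s=1,2,4,\dots}(1+4^{-s})=\frac{257}{256}\cdot\frac43\,\|b\|^2\le2\|b\|^2 .
$$

Each merge adds width $O(s)$, size $O(s\log s)$ and depth $O(\log s)$. Summing over the binary tree gives Eq. (5).

This has the following consequence.

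*Let $B$ have at most $m$ rows and columns, with $\|B\|\le1$. Suppose $\Gamma_{ij}=(1-u_iv_j)B_{ij}$ has rank at most five, where $|u_i|,|v_j|\le1/16$. Then $B$ is encoded at scale $30$ with the costs (5).*

As $\|\Gamma\|\le2$, its singular value decomposition has at most five terms $ab^T$, each with $\|a\|\|b\|\le2$. It suffices to encode $[a_ib_j/(1-u_iv_j)]$ at scale $3\|a\|\|b\|$.

Pad with zeros to an $m\times m$ matrix, with $m$ a power of two. Form $q$ from all the $v_j$, and define the $m\times m$ matrices $\Phi_u=[a_iu_i^k]$, $\Phi_v=[b_jv_j^k]$ and $T=[q_{l-k}]$, where $0\le k,l<m$. We use the two identities

$$
\frac1{1-u_iv_j}=\sum_{k<m}u_i^kv_j^k+\frac{u_i^mv_j^m}{1-u_iv_j},\qquad
\frac{q(u_i)}{1-u_iv_j}=\sum_{l,k<m}u_i^lq_{l-k}v_j^k .
$$

The second holds because $q(z)/(1-v_jz)$ has degree below $m$. Together they give

$$
\left[\frac{a_ib_j}{1-u_iv_j}\right]=\Phi_u^T\Phi_v+\mathrm{diag}\!\left(\frac{u_i^m}{q(u_i)}\right)\Phi_u^T\,T\,\Phi_v\,\mathrm{diag}(v_j^m).\tag{7}
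$$

Since $|q(u_i)|\ge2^{-m}$ and $\sum_r|q_r|\le2^m$, the right side has scale at most $2\|a\|\|b\|(1+64^{-m})\le3\|a\|\|b\|$.

### C. Separating the nodes

Call two sets of real numbers *separated* if, for some $c$ and $\rho>0$, one lies within distance $\rho$ of $c$ and the other at distance at least $256\rho$.

*For any $n$ distinct real points, there are separated pairs of subsets such that any two points lie on opposite sides of exactly one pair, and each point belongs to $O(\log n)$ pairs.*

This is a semi-separated pair decomposition, and the bound per point is due to Abam and Har-Peled [21]. We include a proof for the line.

For a set of $m\le20$ points, use pairs of singletons. Otherwise, let $[c-\rho,c+\rho]$ be a shortest interval containing $\lceil m/10\rceil$ points. The interval $[c-2\rho,c+2\rho]$ is covered by three intervals of length below $2\rho$, so it contains fewer than $3m/10$ points. Choose $R$ uniformly in $[\rho,2\rho]$. Call $x$ inner if $|x-c|\le R$ and outer otherwise. Each class has at most $9m/10$ points, and we recurse on both.

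It remains to separate inner from outer points. The outer points with $|y-c|\ge512\rho$ form one separated pair with the inner class. For all other points put $\delta(x)=\big||x-c|-R\big|$, which is below $512\rho$ and almost surely positive. Let $\ell_j=512\rho\,2^{-j}$. Assign an inner $x$ and an outer $y$ to the unique level $j\ge0$ with

$$
\ell_j/2\le\max\{\delta(x),\delta(y)\}<\ell_j .
$$

Then $|x-y|\ge\delta(x)+\delta(y)\ge\ell_j/2$.

The region $\delta<\ell_j$ consists of at most two intervals, of total length at most $4\ell_j$. Cut it into $O(1)$ cells of length at most $\ell_j/512$, such that each of the conditions "inner" and "$\delta\ge\ell_j/2$" holds throughout a cell or nowhere in it. Level $j$ is then a disjoint union of $O(1)$ products of two cells, and each product is separated.

A point appears only at levels with $\ell_j>\delta(x)$. It therefore joins $O(1+\log_2\zeta(x))$ pairs in this step, where $\zeta(x)=\max\{1,\rho/\delta(x)\}$. Conditionally on all earlier choices,

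$$
\mathbb E\,\zeta(x)^{1/2}\le1+\frac2\rho\int_0^{\rho/2}\sqrt{\rho/s}\,ds<4 .
$$

The recursion has depth at most $L=O(\log n)$. Hence $\mathbb E\sum_x\prod\zeta(x)^{1/2}\le n4^L$, where the product runs over the steps involving $x$. With probability at least one half, every such product is at most $2n4^L$. Taking logarithms proves the claim.

### D. Cauchy-like unitaries

Call an $n\times n$ unitary $V$ *Cauchy-like* if there are real nodes $x_i,y_j$ such that $[(x_i-y_j)V_{ij}]$ has rank at most five, and no value occurs more than six times among the $x_i$ or among the $y_j$.

*For every Cauchy-like $V$, there is a network equal to $V\oplus G$ with*

$$
\text{width }O(n\log^2n),\quad\text{size }O(n\log^4n),\quad\text{depth }O(\log^3n).\tag{8}
$$

Apply Sec. III C to the set of node values. Each separated pair defines two blocks of $V$, one for each orientation. Each single value defines a block of size at most $6\times6$, which we encode entry by entry at scale six. These blocks partition $V$ and have norm at most one. Every row and column meets $O(\log n)$ of them.

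For a block with $|x_i-c|\le\rho$ and $|y_j-c|\ge256\rho$, put

$$
u_i=\frac{x_i-c}{16\rho},\qquad v_j=\frac{16\rho}{y_j-c},\qquad\text{so that}\quad 1-u_iv_j=\frac{y_j-x_i}{y_j-c}.
$$

Section III B encodes this block at scale $30$. The other orientation follows by transposition.

The block dimensions sum to $O(n\log n)$. By Eq. (5) and rule (d), $V$ is encoded at scale $O(\log n)$ with width $O(n\log^2n)$, size $O(n\log^3n)$ and depth $O(\log^2n)$. Rule (f) gives Eq. (8). No constant depends on the spacing of the nodes.

### E. Diagonalizing the chain

We follow Cuppen's recursion [15]. Vanishing couplings split the chain into independent parts that can be treated in parallel, so assume all $J_m\ne0$. Cutting the middle bond of a segment of $n$ sites gives

$$
h=(h_1\oplus h_2)+J_mzz^T,\qquad z=e_m+e_{m+1},
$$

where $J_m$ has been subtracted from the two adjoining diagonal entries. Let $Q_1,Q_2$ diagonalize $h_1,h_2$. In that basis, $h$ takes the form

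$$
Y'=Y+\beta\,\xi\xi^\dagger,\qquad Y\text{ diagonal}.\tag{9}
$$

Within each eigenspace of $Y$, a tree of rotations concentrates $\xi$ on one coordinate and leaves $Y$ unchanged. This step, called deflation, has size $O(n)$ and depth $O(\log n)$ for any update (9). For our chain it is a single layer, because a tridiagonal matrix with nonzero couplings has simple spectrum.

Now restrict to the support of $\xi$. There $Y$ has simple spectrum, so the eigenvalues of $Y'$ have multiplicity at most two. If $Y'V=VX$ with $V$ unitary and $X$ diagonal, then $YV-VX=-\beta\xi(\xi^\dagger V)$. Thus $V$ is Cauchy-like.

Apply Eq. (8) in parallel on each of the $O(\log N)$ levels of the recursion. Every factor preserves the division into system and auxiliary modes, so the levels can share their auxiliary modes. We obtain a network $W=Q\oplus G$ with $h=Q\Lambda Q^\dagger$ and $\Lambda$ diagonal. Consequently,

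$$
e^{-iht}\oplus1=W\,(e^{-i\Lambda t}\oplus1)\,W^\dagger\tag{10}
$$

is a network of width $O(N\log^2N)$, size $O(N\log^5N)$ and depth $O(\log^4N)$.

### F. Removing the auxiliary modes

We now split $Q$ into factors small enough to borrow their auxiliary modes from the chain itself. Let $M=2\lfloor c_0N/\log^2N\rfloor$, where $c_0$ is a small constant. We may assume $N$ is large, since any Givens factorization handles bounded $N$.

A *piece* is a direct sum of Cauchy-like unitaries on $M$ modes in total. Single rotations and identity entries are allowed as summands, since they are Cauchy-like. For small $c_0$ we have $M\le N/6$, and Eq. (8) implements any piece with at most $N/2$ auxiliary modes, size $O(M\log^4N)$ and depth $O(\log^3N)$.

**Splitting an update.** Consider a deflated update (9) of dimension $n$, and put $K=\lceil2n/M\rceil$. We claim that an eigenvector matrix of $Y'$ is a product of $K^2$ pieces.

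Let $\mathcal A_k$ and $\mathcal B_k$ be the spans of the first $\min(kM/2,n)$ vectors in eigenbases of $Y$ and $Y'$, respectively. Place the space

$$
\mathcal E_{kl}=\mathcal A_k\cap\mathcal B_l,\qquad0\le k,l\le K,
$$

at vertex $(k,l)$ of a square grid, and let $P_{kl}$ be its projector. Since $Y=Y'$ on $\xi^\perp$, the matrix $Y$ maps $\mathcal E_{kl}\cap\xi^\perp$ into $\mathcal E_{kl}$. Hence

$$
\mathrm{rank}\,(1-P_{kl})YP_{kl}\le1.\tag{11}
$$

Each grid edge joins nested spaces $\mathcal E\subseteq\mathcal E'$. Their orthogonal difference $F=\mathcal E'\ominus\mathcal E$ has dimension at most $M/2$. Give $F$ an orthonormal eigenbasis of the compression of $Y$ to $F$, and use the eigenvalues as nodes. On the side $l=K$, we take these to be the coordinate vectors. On the side $k=K$, we instead use the eigenvectors and eigenvalues of $Y'$.

Applying Eq. (11) at both ends of an edge gives $\mathrm{rank}\,(1-P_F)YP_F\le2$. An eigenspace of the compression with dimension four or more would therefore contain two independent eigenvectors of $Y$ with the same eigenvalue. This is impossible, so a node occurs at most three times on any edge.

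Every monotone path from $(0,0)$ to $(K,K)$ carries an orthonormal basis of $\mathbb C^n$. The path through $(0,K)$ carries the coordinate basis, and the path through $(K,0)$ carries an eigenbasis of $Y'$. Deform the first into the second by crossing the $K^2$ squares one at a time. A crossing changes only the basis of $\mathcal E_{kl}\ominus\mathcal E_{k-1,l-1}$. It thus multiplies the basis matrix by a unitary $U$ on at most $M$ positions.

Let $Y_1,Y_2$ be the compressions of $Y$ to this space in the old and new bases, so that $Y_1U=UY_2$. Let $X_1,X_2$ be the diagonal matrices of nodes. Each basis comes from two edges, and by Eq. (11) the block of $Y$ between them has rank at most one. So $Y_i-X_i$ has rank at most two, or three if one of its edges lies on the side $k=K$. A square has at most one such edge. Thus $X_1U-UX_2$ has rank at most five, and the node multiplicities are at most six. The matrix $U$ is Cauchy-like, which proves the claim.

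**Counting and ordering the pieces.** On each level of the recursion, the deflation layer and the updates of dimension at most $M$ pack into $O(N/M)$ pieces. Each larger update needs $O(n^2/M^2)$ pieces, and $\sum n^2=O(N^2)$ over the recursion. Therefore

$$
Q=V_1V_2\cdots V_\tau,\qquad\tau=O(\log^4N).\tag{12}
$$

These factors can be arranged in $O(1)$ consecutive *stages*, each supported on at most $2N/3$ modes. The two halves $Q_1,Q_2$ give two stages, and the last deflation layer gives two more. For the last update, divide the grid into at most $8\times8$ rectangles with sides at most $\lceil K/8\rceil$, and cross one rectangle at a time. Each rectangle involves a fixed set of at most $\lceil K/8\rceil M\le2N/3$ positions.

**Borrowing modes.** For an $M\times M$ unitary $V$ and a list $S$ of $M$ modes, write $V_S$ for $V$ acting on $S$. Let $Z$ be a disjoint list of $M$ modes, and let $\Sigma$ swap the two lists. If $W=V_S\oplus G$ has its auxiliary modes outside $S\cup Z$, then

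$$
W\,\Sigma\,W^\dagger\,\Sigma=V_S\,V_Z^\dagger.\tag{13}
$$

The borrowed modes are restored whatever they contain, as with borrowed qubits in circuit synthesis [22]. There is room for them because $2M+N/2\le N$.

We build the product (12) by appending one factor (13) for each piece, with $Z$ outside the current stage. After $j$ pieces, the network equals $V_1\cdots V_j\,C_Z$. Here $C$ is the product of the inverses of those pieces, regarded as $M\times M$ matrices.

Before a new stage, choose a list $Z'$ disjoint from both that stage and $Z$. This is possible because $2M\le N/3$. Multiplication on the right by $C_Z^\dagger C_{Z'}$ moves the unwanted factor to $Z'$. By Eq. (13), the move costs $O(\tau)$ piece networks, since a network for $C\oplus G'$ is a product of at most $\tau$ inverse piece networks with shared auxiliary modes. There are only $O(1)$ moves.

We obtain a network $W_1=QC_Z$ and, after one more move, $W_2=QC_{Z'}$ with $Z'\cap Z=\varnothing$. Write $e^{-i\Lambda t}=\Delta_1\Delta_2$, where $\Delta_2$ contains the phases on $Z$ and $\Delta_1$ contains the rest. Since $C_Z$ commutes with $\Delta_1$ and $C_{Z'}$ commutes with $\Delta_2$,

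$$
e^{-iht}=(W_1\Delta_1W_1^\dagger)(W_2\Delta_2W_2^\dagger).\tag{14}
$$

This uses $O(\log^4N)$ piece networks. It has width exactly $N$, size $O(N\log^6N)$ and depth $O(\log^7N)$.

### G. From rotations to qubit gates

On states with one excitation, a rotation of modes $j,k$ is a single gate on qubits $j,k$. On general states, its image under $\mathcal F$ is a two-qubit gate when the modes are adjacent. We therefore conjugate each layer by a fermionic permutation that makes its pairs adjacent.

A fermionic permutation of $w$ modes takes $O(w\log w)$ gates and depth $O(\log^2w)$ without ancillas. Such routing circuits were developed in Refs. [23,24], and we recall a short derivation. The operator $\mathcal F(\pi)$ permutes the qubits and applies the sign $(-1)^{\sum n_jn_k}$, where $n_j$ are the occupations and the sum is over $j<k$ with $\pi(j)>\pi(k)$.

Treat pairs within each half of the register recursively. For the other pairs, order the right half by $\pi$, so that each left qubit is paired with a prefix of that list. Compute all prefix parities in place: add each odd entry to the next one, recurse on the even entries, and add each even entry to the next one. Group the left qubits by their prefix and compute each group's parity with a CNOT tree. Apply one controlled-$Z$ between each group and its prefix, then undo the parities. This costs $O(w)$ gates and depth $O(\log w)$ on each of the $O(\log w)$ levels.

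## IV. Results and discussion

Combining Eqs. (4), (10) and (14) with Sec. III G proves the main result.

**Theorem 1.** *For all $N$ and all real $J_m,\epsilon_m,t$, the propagator of the chain (3) is implemented exactly with the resources in any row of Table I. The constants are absolute, and $t$ enters only through $N$ single-qubit phase gates.*

**Table I.** Resources for exact evolution under Eq. (3).

| Qubits | Input states | Gates | Depth |
|---|---|---|---|
| $N$ | one excitation | $O(N\log^6N)$ | $O(\log^7N)$ |
| $N$ | all | $O(N\log^8N)$ | $O(\log^9N)$ |
| $O(N\log^2N)$ | one excitation | $O(N\log^5N)$ | $O(\log^4N)$ |
| $O(N\log^2N)$ | all | $O(N\log^7N)$ | $O(\log^6N)$ |

The first row implements $\hat D(\alpha)$ for both families of para-particles on the register used in Ref. [3]. The resources in the last row also suffice to prepare each member of a complete eigenbasis of $\hat H$. Indeed, $\mathcal F(Q\oplus G)$ acts as $\mathcal F(Q)$ when the auxiliary modes are empty.

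For the full chain, these bounds are optimal up to logarithmic factors. If all $J_m\ne0$, each amplitude $\langle m|e^{-iht}|0\rangle$ is analytic in $t$ with a nonzero term of order $t^m$. For all but countably many $t$, none of them vanishes. Flipping qubit $0$ of the vacuum then changes the output of every qubit, which requires $N-1$ two-qubit gates and depth $\log_2N$.

A para-Fermi oscillator fits into $O(\log p)$ qubits, so one might hope for much shorter exact circuits in another encoding. The next result excludes this.

**Theorem 2.** *Let $p$ be even and let $\alpha\ne0$ be a real algebraic number. Encode the para-Fermi Fock states as any distinct computational basis states, with any number of ancillas that start and end in $|0\rangle$. Every circuit implementing $\hat D(\alpha)$ exactly, up to a global phase, has at least $p/64$ one- and two-qubit gates.*

We use the transcendence-degree method of algebraic complexity [25]. The entries of $g$ gates generate a field of transcendence degree at most $16g$ over $\mathbb Q$. The circuit's matrix elements lie in this field, so ratios of its eigenvalues are algebraic over it. By Eq. (2), these ratios include $e^{2i\alpha\sqrt k}$ for $1\le k\le p/2$.

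More than $p/4$ of these $k$ are squarefree, because $\sum_{\ell\ \mathrm{prime}}\ell^{-2}<1/2$. Square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$ [26]. The Lindemann–Weierstrass theorem states that exponentials of $\mathbb Q$-linearly independent algebraic numbers are algebraically independent [27]. Thus $16g\ge p/4$, which proves the theorem.

The exact para-Fermi displacement therefore has gate complexity $p$ up to logarithmic factors. In particular, it cannot be obtained exactly at the polylogarithmic cost of the approximate transforms in Refs. [11–14].

We close with two extensions.

**Anisotropic chains.** *For arbitrary real coefficients, evolution under*

$$
\hat H=\sum_m\left(J^x_m\hat\sigma_x^m\hat\sigma_x^{m+1}+J^y_m\hat\sigma_y^m\hat\sigma_y^{m+1}\right)+\sum_mB_m\hat\sigma_z^m
$$

*on an open chain has an exact circuit, up to a global phase, with no ancillas, size $N\,\mathrm{polylog}\,N$ and depth $\mathrm{polylog}\,N$.* This includes the disordered transverse-field Ising chain.

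In Jordan–Wigner Majorana operators, $\hat H=i\sum L_{jk}\hat\gamma_j\hat\gamma'_k$ with $L$ real and tridiagonal. Take a singular value decomposition $L=O_1\Lambda O_2^T$. The propagator acts on the $2N$ Majorana operators as $O\Delta O^T$, where $O=O_1\oplus O_2$ and $\Delta$ is one layer of plane rotations.

Suppose first that the singular values are distinct. Up to the order and signs of their columns, $O_1$ and $O_2$ are then the eigenvector matrices of the pentadiagonal matrices $LL^T$ and $L^TL$. Bisecting either matrix removes at most three bonds, each a rank-one update. Even with $O(\log N)$ deflation layers per update, Sec. III F writes $O$ as a product of $O(\log^4N)$ real pieces.

Separating real and imaginary parts turns their networks into real ones at constant overhead, which we accommodate by reducing $c_0$. Move the list $Z$ before every piece, at a total cost of $O(\log^8N)$ piece networks. In Eq. (14), let $\Delta_2$ contain the rotations meeting $Z$, and choose $Z'$ disjoint from them. This gives a real network for $O\Delta O^T$ on $2N$ modes with polylogarithmic depth.

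Each improper rotation is a proper one times a sign flip. Move these flips to the end, where they pair into rotations by $\pi$ because the total determinant is one. Every proper rotation is generated by a Majorana bilinear. A layer connects each qubit to at most two others, so it splits into three layers on disjoint pairs of qubits, to which Sec. III G applies. The action on Majorana operators determines the resulting circuit up to a phase.

Finally, distinct singular values are dense among tridiagonal matrices, since the discriminant of $LL^T$ is a nonzero polynomial. Circuits of bounded depth on $N$ qubits form a compact set. The same bounds therefore hold for repeated singular values.

**Higher dimensions.** *Let fermions hop between neighboring sites of a cube of $N$ sites in fixed dimension $d\ge2$, with arbitrary amplitudes and on-site energies. Their evolution for any time has an exact circuit of $O(N^{2-1/d}\log^6N)$ gates on $O(N\log^2N)$ qubits.*

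Recursively bisect the longest side. A box of $n$ sites has $O(n^{1-1/d})$ cut bonds, and each is a rank-one update after a change of diagonal entries. By Sec. III E and Eq. (8), the box contributes depth $O(n^{1-1/d}\log^3n)$. The sum over levels is geometric, and the width remains $O(N\log^2N)$. Each layer costs $O(N\log^3N)$ qubit gates by Sec. III G, which gives the stated count.

## V. Conclusion

Driven para-particle oscillators, and all inhomogeneous $XY$ chains, can be simulated exactly in nearly linear size and polylogarithmic depth without additional qubits. The cost does not depend on the evolution time, the couplings or the spectral gaps. Exactness does not make the circuits unusually sensitive, because errors in unitary gates add at most linearly.

The improvement is asymptotic. Our constants and logarithmic powers are large, so quadratic circuits remain preferable at present experimental sizes. We use long-range gates, and we have not analyzed the bit complexity of computing the angles, which come from classical eigenvalue and singular value decompositions. It remains open how many of the logarithmic factors are necessary.
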